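\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Hdg}{Hdg}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xc}{\mathcal{X}^{\rm can}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HT}{\Omega^{\rm HT}}
\newcommand{\bX}{{\boldsymbol X}}

\begin{document}

\title{On $p$-adic limits of Siegel--Eisenstein series beyond the ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
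\maketitle

\begin{abstract}
B\"ocherer, Gunji and Kikuta identified $p$-adic limits of Siegel--Eisenstein series of level $1$ with Eisenstein series of level $p$. Their theorem concerns Fourier expansions, that is, the ordinary locus. We prove a limit formula at every principally polarized abelian variety over $\C_p$, in every degree and for every odd $p$, the values being normalized by Hodge--Tate periods. We determine the exact locus on which the original identity persists. At the opposite extreme, the limit is the Eisenstein series of level $1$ times an explicit Euler factor.
\end{abstract}

\section{Introduction}

A $p$-adic limit of Siegel modular forms is usually a limit of Fourier expansions. B\"ocherer, Gunji and Kikuta \cite{BGK} showed that in this sense the Siegel--Eisenstein series $E^n_{k_m}$ of degree $n$ and level $1$ converge to an Eisenstein series $F$ of weight $k$ and level $p$, when $k_m$ tends $p$-adically to $k$ in a fixed class mod $p-1$ (see Theorem \ref{thm:BGK} for the range of $k$). Geometrically, this is uniform convergence on the ordinary locus. The forms have values at all abelian varieties, however, and it is natural to ask what becomes of the identity there. At a non-ordinary variety the values turn out to be divisible by a power of $p$ whose exponent grows linearly in $k_m$. The congruences between Fourier coefficients are far too weak to show directly what is left after removing this power.

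Our first goal is to find the limit at \emph{every} principally polarized abelian variety $A$ over $\C_p$. We evaluate at a differential form $\eta$ supplied by the Hodge--Tate map. In the simplest case, where $k_m\to k$ in $\widehat{\Z}$, the answer is
\[
\lim_{m\to\infty}E^n_{k_m}(A,\eta)=p^{-n(n+1)/2}\sum_{H}F(A/H,\,A[p]/H,\,\eta_H).
\]
Here $H$ runs over the Lagrangian subgroups of $A[p]$ which are transversal to the reduction of the Hodge--Tate filtration, and $\eta_H$ is the form which pulls back to $\eta$. Theorem \ref{thm:main} gives such a formula, with a rate of convergence, for all weights and characters treated in \cite{BGK}. The main step is a bound for the values of $T(p)$-eigenforms which is independent of the weight (Theorem \ref{thm:bound}).

Our second goal is to see how the limit depends on $A$. If the reduction of the Hodge--Tate filtration is defined over $\F_p$, the sum is the value of $F$ at $A$ with its canonical subgroup, so the identity of \cite{BGK} persists. At every other point, some sequence of weights allowed in \cite{BGK} gives no limit. If all $H$ are transversal and $k>n+1$, the sum is an explicit multiple of $E^n_k(A,\eta)$. These last two facts are in Theorem \ref{thm:sharp}. The relation to earlier work, in particular to Katz's supersingular congruences in degree $1$, is discussed in Remark \ref{rem:comp}.

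\paragraph{Notation}
Throughout, $p$ is an odd prime, $n\ge1$ and $d=n(n+1)/2$. We fix an isomorphism $\C\cong\C_p$. Let $\OO$ be the valuation ring of $\C_p$, $\mathfrak m$ its maximal ideal, $v_p$ the valuation with $v_p(p)=1$, and $\omega$ the Teichm\"uller character of $\OO^\times$. For real $r$, a congruence mod $p^r$ means that the difference has valuation at least $r$.

We write $M_k(\Gamma_n)$ and $M_k(\Gamma_0^{(n)}(p),\chi)$ for the usual spaces of Siegel modular forms. For a Fourier series $F=\sum_T a_F(T)q^T$ we put $v_p(F)=\inf_T v_p(a_F(T))$, and $F_m\to F$ means $v_p(F_m-F)\to\infty$. The series $E^n_k$ has constant term $1$.

The weight space $\bX=\Z_p\times\Z/(p-1)\Z$ is a quotient of $\widehat\Z$. For $\kappa\in\widehat\Z$ we denote by $\kappa_p$ its component in $\Z_p$. The power $u^\kappa$ is defined by continuity for all $u\in\OO^\times$. For each $\gamma>0$ there is a constant $c_\gamma$ such that
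\begin{equation}\label{eq:power}
v_p(u^a-1)\ge v_p(a)-c_\gamma\qquad(u\equiv1\bmod p^\gamma,\ a\in\Z_p).
\end{equation}

\section{Construction of the Hodge--Tate normalization}

In this section we define the differential forms at which modular forms will be evaluated, and we study their behavior under isogenies.

\subsection{Siegel modular forms and the Hecke operators at $p$}

Let $\X$ be the set of isomorphism classes of principally polarized abelian varieties of dimension $n$ over $\C_p$. Each $A\in\X$ extends to a semi-abelian scheme over $\OO$. We denote its formal group by $\widehat A$ and its module of invariant differentials by $\Omega_A\cong\OO^n$. The symbol $\eta_0$ always denotes a generator of $\det\Omega_A$.

A form $f\in M_l(\Gamma_n)$ is a function of pairs $(A,\eta)$, with $\eta$ a non-zero invariant $n$-form, and $f(A,t\eta)=t^{-l}f(A,\eta)$. A form $F\in M_k(\Gamma_0^{(n)}(p),\chi)$ depends in addition on an embedding $i:\mu_p^n\to A[p]$ with Lagrangian image, and
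\[
F(A,i\circ u,t\eta)=\chi(\det u)t^{-k}F(A,i,\eta)\qquad(u\in GL_n(\F_p)).
\]
For trivial $\chi$ we may replace $i$ by its image. We quote the following facts from \cite[Chapters III--V]{FC}.

\begin{enumerate}[(Q1)]
\item The graded ring $R$ of forms of level $1$ with Fourier coefficients in $\Z_p$ is a finitely generated $\Z_p$-algebra. The ring $R\otimes\C_p$ is the ring of all forms, and its Proj is the Satake compactification.
\item We have $v_p(f(A,\eta_0))\ge v_p(f)$ for $f\in M_l(\Gamma_n)$. For each $A$, some form in $R$ of positive weight takes a unit value at $(A,\eta_0)$.
\item If $A$ is totally degenerate, then $A=\Gm^n/q^{\Z^n}$ for a symmetric matrix of periods $q$. The value of a form at $A$, with the standard embedding of $\mu_p^n$ and $\eta=\bigwedge_j dt_j/t_j$, is its Fourier series evaluated at $q$.
\end{enumerate}

For a Lagrangian subgroup $H\subset A[p]$, the quotient $A/H$ is principally polarized. Let $\pi_H:A\to A/H$ be the projection, and define $\eta_H$ by $\pi_H^*\eta_H=\eta$. The Hecke operators are
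\begin{align}
(f|T(p))(A,\eta)&=p^{-d}\sum_H f(A/H,\eta_H),\label{eq:Tp}\\
(F|U(p))(A,i,\eta)&=p^{-d}\sum_{H\cap\, i(\mu_p^n)=0}F(A/H,\pi_H\circ i,\eta_H).\label{eq:Up}
\end{align}
On Fourier expansions we have $F|U(p)=\sum_Ta_F(pT)q^T$. The terms of \eqref{eq:Tp} with $H\cap\mu_p^n\ne0$ carry a factor $p^l$, so that
\begin{equation}\label{eq:TU}
v_p\bigl(f|T(p)-f|U(p)\bigr)\ge v_p(f)+l-d .
\end{equation}
The $T(p)$-eigenvalue of $E_l^n$ is $\prod_{j=1}^n(1+p^{l-j})$.

\subsection{The Hodge--Tate lattice}

We put $\Xi_A=\Hom(A[p^\infty],\mu_{p^\infty})\cong\Z_p^{2n}$. By restriction and Cartier duality, each $x\in\Xi_A$ gives a homomorphism $\widehat A\to\widehat{\mathbb G}_m$ over $\OO$. The Hodge--Tate map is
\[
\dlog:\Xi_A\longrightarrow\Omega_A,\qquad \dlog x=x^*(dt/t).
\]
It commutes with pull-back by isogenies. Let $\HT_A$ be the $\OO$-span of its image; this lattice is used in \cite{AIP,PS}. We need two known facts. First, by Fargues \cite[Th\'eor\`eme II.1.1]{Fa1},
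\begin{equation}\label{eq:Fargues}
p^{1/(p-1)}\Omega_A\subset\HT_A\subset\Omega_A .
\end{equation}
Second, the kernel of $\Xi_A\otimes\OO\to\HT_A$ is Lagrangian for the Weil pairing (see \cite[\S3.3]{Sch}). We denote its reduction by $W_A\subset\Xi_A\otimes\overline{\F}_p$.

Let $\rho(A)$ be the valuation of the determinant of $\HT_A\subset\Omega_A$, so that $0\le\rho(A)\le n/(p-1)$. We put
\[
\X(r)=\{A\in\X\mid\rho(A)\le r\}.
\]
A \emph{Hodge--Tate form} is a generator $\eta$ of $\det\HT_A$. For $f\in M_l(\Gamma_n)$ and such an $\eta$ we set
\[
v_A(f)=v_p(f(A,\eta))=v_p(f(A,\eta_0))-l\rho(A).
\]
A \emph{frame} is a tuple $\xi\in\Xi_A^n$ for which $\eta_\xi=\dlog\xi_1\wedge\dots\wedge\dlog\xi_n$ is a Hodge--Tate form. Frames exist by Nakayama's lemma.

For $0<\gamma\le1$, let $\Xc_\gamma$ be the set of $A$ for which the image of $\Xi_A$ in $\HT_A/p^\gamma$ has the smallest possible order, namely $p^n$. We call $\Xc=\bigcup_\gamma\Xc_\gamma$ the \emph{canonical locus}. It consists of those $A$ for which $W_A$ is defined over $\F_p$.

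Let $A\in\Xc_\gamma$. The kernel of $\Xi_A\to\HT_A/p^\gamma$ is the annihilator of a Lagrangian subgroup $K_A\subset A[p]$, and $\dlog$ induces an isomorphism
\begin{equation}\label{eq:K}
\Hom(K_A,\mu_p)\otimes\OO/p^\gamma\cong\HT_A/p^\gamma .
\end{equation}
Thus $\xi$ is a frame if and only if it restricts to an isomorphism $K_A\to\mu_p^n$. We denote the inverse of this isomorphism by $i_\xi$. If $i_\xi=i_{\xi'}$, then $\eta_{\xi'}/\eta_\xi\equiv1\bmod p^\gamma$. We put
\[
\PP_\gamma=\{(A,i_\xi,u\eta_\xi)\mid A\in\Xc_\gamma,\ \xi\text{ a frame},\ u\equiv1\bmod p^\gamma\}.
\]

The next two lemmas are variants of familiar facts on canonical subgroups (cf.\ \cite{Fa2}, \cite[\S3]{AIP}). We prove them in the form we need. Let $V$ be the Verschiebung of $\widehat A$ over $\OO/p$. The Hasse invariant $\Ha=\det V^*$ is a modular form mod $p$ of weight $p-1$ with Fourier expansion $1$. We put $\Hdg(A)=\min\{1,v_p(\Ha(A,\eta_0))\}$.

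\begin{Lem}\label{lem:Hasse}
Put $\beta=(p-2)/(p-1)$, so that $\beta\ge 1/2$.
\begin{enumerate}[$(1)$]
\item If $\xi$ is a frame and $\eta_\xi=t\eta_0$, then $t\Ha(A,\eta_0)\equiv t^p\bmod p$.
\item We have $\min\{\Hdg(A),\beta\}=\min\{(p-1)\rho(A),\beta\}$.
\item If $\rho(A)<1/p$, then $A\in\Xc_\gamma$ for $\gamma=1-p\rho(A)$.
\end{enumerate}
In particular, all $A$ with $\Hdg(A)<\beta$ lie in $\Xc_\gamma$ for $\gamma=(p-1)^{-2}$.
\end{Lem}

\begin{proof}
Fix a basis of $\Omega_A$ with exterior product $\eta_0$, and let $B\in M_n(\OO)$ lift the matrix of $V^*$. Homomorphisms commute with $V$, and $V$ is the identity on $\widehat{\mathbb G}_m$. Hence the coordinate column $z$ of any $\dlog x$ satisfies
\begin{equation}\label{eq:Cartier}
Bz\equiv z^{(p)}\bmod p,
\end{equation}
where $(p)$ denotes the entrywise $p$-th power. If $M$ is the matrix whose columns come from a frame, then $BM\equiv M^{(p)}\bmod p$. Taking determinants gives (1).

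Write $M=P\Delta Q$ with $P,Q\in GL_n(\OO)$ and $\Delta$ diagonal, and put $M'=P^{(p)}\Delta^pQ^{(p)}$. Then $M'\equiv M^{(p)}\bmod p$ and $v_p(\det M')=p\rho(A)$. By \eqref{eq:Fargues} we get $B\equiv M'M^{-1}\bmod p^\beta$. Taking determinants gives (2).

Finally, write $z=My$ with $y\in\OO^n$. Then \eqref{eq:Cartier} becomes $M'(y^{(p)}-y)\equiv0\bmod p$, so $y^{(p)}\equiv y\bmod p^\gamma$. Therefore $y$ is congruent mod $p^\gamma$ to a vector in $\Z^n$. This proves (3).
\end{proof}

For a Lagrangian $H\subset A[p]$, let $\deg H$ and $e(H)$ be the valuations of the determinants of
\[
\pi_H^*:\Omega_{A/H}\to\Omega_A\qquad\text{and}\qquad\pi_H^*:\HT_{A/H}\to\HT_A ,
\]
respectively. Both are non-negative. If $\eta$ is a Hodge--Tate form on $A$ and $f\in M_l(\Gamma_n)$, then
\begin{equation}\label{eq:drop}
v_p(f(A/H,\eta_H))=l\,e(H)+v_{A/H}(f).
\end{equation}
We call $H$ \emph{transversal} if $e(H)=0$, and we denote the set of such $H$ by $\TT(A)$. The group $\pi_H^*\Xi_{A/H}$ consists of the characters trivial on $H$. So $H$ is transversal if and only if its annihilator $H^\perp\subset\Xi_A/p$ spans a complement of $W_A$. The set $\TT(A)$ is not empty, because a Lagrangian subspace is complementary to at least one coordinate Lagrangian.

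\begin{Lem}\label{lem:isog}
\begin{enumerate}[$(1)$]
\item We have $\deg H+\rho(A/H)=e(H)+\rho(A)$.
\item If $\deg H<1/2$, then $(p-1)\rho(A/H)=\deg H$.
\item If $H\in\TT(A)$, then $A/H\in\Xc_1$ and $K_{A/H}=A[p]/H$.
\item Let $(A,i,\eta)\in\PP_\gamma$. If $H\cap K_A\ne0$, then $e(H)\ge\gamma$. If $H\cap K_A=0$, then $H\in\TT(A)$ and $(A/H,\pi_H\circ i,\eta_H)\in\PP_\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
We write $A'=A/H$ and $\pi=\pi_H$. Both sides of (1) are the valuation of the determinant of $\HT_{A'}\to\Omega_A$.

For (2), let $\pi':A'\to A$ be the isogeny with $\pi\pi'=p$. Then $\pi'^*=p(\pi^*)^{-1}\equiv0\bmod p^{1/2}$. Hence over $\OO/p^{1/2}$ the map of formal groups induced by $\pi'$ factors as $\tau\circ{\rm Fr}$, where ${\rm Fr}$ is the Frobenius. This map has degree at most $p^n=\deg{\rm Fr}$, so $\tau$ is an isomorphism. From $\pi\circ\tau\circ{\rm Fr}=p$ we get $V=\pi\circ\tau$. Thus $\Hdg(A')=\deg H$, and Lemma \ref{lem:Hasse} (2) applies.

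For (3), let $x\in\Xi_{A'}$ be trivial on $A[p]/H$. Then $x\circ\pi\in p\,\Xi_A$, so $\pi^*\dlog x\in p\HT_A=\pi^*(p\HT_{A'})$. These $x$ form a subgroup of index $p^n$, which gives the assertion.

For (4), note that $H^\perp$ surjects onto $\Hom(K_A,\mu_p)$ exactly when $H\cap K_A=0$. So the statements on $e(H)$ follow from \eqref{eq:K}. If $H\cap K_A=0$, then by (3) we can choose a frame $\xi'$ of $A'$ with $i_{\xi'}=\pi\circ i$. The frame $\xi=\xi'\circ\pi$ of $A$ has $i_\xi=i$. Hence $\eta_H/\eta_{\xi'}=\eta/\eta_\xi\equiv1\bmod p^\gamma$.
\end{proof}

\begin{Lem}\label{lem:chain}
Let $0<r<1/2$ and let $J\ge(n+1)/r$ be an integer. Let $A_j=A_{j-1}/H_j$ $(1\le j\le J)$ be a chain of quotients by Lagrangian subgroups. If $\sum_j e(H_j)\le1$, then $A_j\in\X(r)$ for some $j$. If all $H_j$ are transversal, then $A_J\in\X(r)$.
\end{Lem}

\begin{proof}
Lemma \ref{lem:isog} (1) gives $\sum_j\deg H_j\le1+\rho(A_0)\le n+1$. So $\deg H_j\le r$ for some $j$, and $\rho(A_j)\le r$ by Lemma \ref{lem:isog} (2). Along transversal quotients $\rho$ does not increase.
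\end{proof}

\subsection{A convexity property}

We first construct a form of level $1$ congruent to $1$, following an idea of B\"ocherer--Nagaoka \cite{BN}. The root lattice $\mathsf A_{p-1}^{\oplus8}$ has a split discriminant form on $\F_p^8$, hence an even unimodular overlattice. Cyclic permutation of the coordinates in every summand acts trivially on the discriminant group. So it is an automorphism of the overlattice, of order $p$ and without non-zero fixed vectors. The theta series $\Theta\in M_{4(p-1)}(\Gamma_n)$ of the overlattice therefore satisfies $\Theta\equiv1\bmod p$.

The ring $R/p$ is a graded domain, as one sees from Fourier expansions, and it has dimension $d+1$ by (Q1). We extend $\Theta$ to a homogeneous system of parameters of $R/p$, pass to powers of a common weight $w$, and lift them to $R$. This gives forms $g_0,\dots,g_d$ of weight $w$, with $g_0$ a power of $\Theta$. By the graded Nakayama lemma, $R$ is finite over $\Z_p[g_0,\dots,g_d]$. Hence (Q2) gives
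\begin{equation}\label{eq:min}
\min_{0\le j\le d}v_p(g_j(A,\eta_0))=0\qquad(A\in\X).
\end{equation}

We fix $r_0=1/(4w)$. By the $q$-expansion principle, $g_0\equiv\Ha^{w/(p-1)}\bmod p$. So Lemma \ref{lem:Hasse} (2) shows that for $0\le r\le r_0$
\begin{equation}\label{eq:Xr}
A\in\X(r)\iff v_p(g_0(A,\eta_0))\le wr .
\end{equation}
We have $\X(r_0)\subset\Xc_{1/2}$ by Lemma \ref{lem:Hasse} (3). On this set Lemma \ref{lem:Hasse} (1) gives $g_0(A,\eta_\xi)\equiv1\bmod p^{1-(w+1)\rho(A)}$, and therefore
\begin{equation}\label{eq:g0}
g_0(A,\eta)\equiv1\bmod p^{1/2}\qquad\text{if }(A,i,\eta)\in\PP_{1/2}\text{ and }A\in\X(r_0).
\end{equation}

For $f\in M_l(\Gamma_n)$ we put $v^{(r)}(f)=\inf_{A\in\X(r)}v_A(f)$. The following three circles inequality does not involve the weight.

\begin{Prop}\label{prop:convex}
If $f\ne0$, then $v^{(r_0)}(f)$ is finite and
\[
2v^{(r_0/2)}(f)\ge v_p(f)+v^{(r_0)}(f).
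\]
\end{Prop}

\begin{proof}
Let $Y$ be the irreducible affine variety $\{g_0\ne0\}$ in the Satake compactification. The functions $z_j=g_j/g_0$ define a finite surjective map $Y\to\mathbb A^d$. Let $r\in[0,r_0]$ be rational. By \eqref{eq:min} and \eqref{eq:Xr}, $\X(r)$ is the set of non-boundary points above the polydisc $\{v_p(z_j)\ge-wr\}$. By \eqref{eq:g0}, the regular function $\varphi=f^w/g_0^l$ satisfies $v_p(\varphi(A))=w\,v_A(f)$ on $\X(r)$.

Let $X^N+c_1(z)X^{N-1}+\dots+c_N(z)$ be the minimal polynomial of $\varphi$ over $\C_p(z)$. Its coefficients are polynomials $c_j=\sum_Ic_{j,I}z^I$. Its roots at a point $z$ are the values of $\varphi$ on the fiber, so the least valuation of these values is $\min_jv_p(c_j(z))/j$. The image of the boundary lies in a hypersurface, and a polynomial attains its Gauss norm on the polydisc outside any given hypersurface. Hence
\[
w\,v^{(r)}(f)=\min_{j,I}\frac{v_p(c_{j,I})-|I|wr}{j}.
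\]
This is a finite concave function of $r$. Since $v^{(0)}(f)\ge v_p(f)$ by (Q2), the assertion follows.
\end{proof}

\section{$p$-Adic limits of eigenforms and their values}

For a general form of weight $l$, (Q2) gives only $v_A(f)\ge v_p(f)-l\rho(A)$. For eigenforms of bounded slope the term involving $l$ can be removed.

\begin{Thm}\label{thm:bound}
There is a constant $c$, depending only on $n$ and $p$, with the following property. Let $h\ge0$, and let $f\in M_l(\Gamma_n)$ satisfy $f|T(p)=\lambda f$ with $v_p(\lambda)\le h$. Then for every $A\in\X$ we have $v_A(f)\ge v_p(f)-c(1+h)$, that is,
\[
v_p(f(A,\eta_0))\ge l\rho(A)+v_p(f)-c(1+h).
\]
\end{Thm}

\begin{proof}
We may assume $f\ne0$. The number $M=\inf_{A\in\X}v_A(f)$ is finite, and $M\ge v_p(f)-ln$. Take $J$ as in Lemma \ref{lem:chain} for $r=r_0/2$, and put $C=J(d+h)$. If $l\le C$, then $M\ge v_p(f)-nC$ and we are done. So let $l>C$.

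By \eqref{eq:Tp} and \eqref{eq:drop}, each $A$ has a Lagrangian subgroup $H$ with
\[
v_A(f)\ge l\,e(H)+v_{A/H}(f)-(d+h).
\]
Starting from any $A_0$ and repeating this choice, we obtain a chain with
\[
v_{A_0}(f)\ge l\bigl(e(H_1)+\dots+e(H_j)\bigr)+v_{A_j}(f)-C\qquad(1\le j\le J).
\]
Either $\sum_{j=1}^Je(H_j)>1$, or some $A_j$ lies in $\X(r_0/2)$. Consequently
\[
M\ge\min\{M+l,\ v^{(r_0/2)}(f)\}-C .
\]
As $l>C$, the minimum is the second term. Proposition \ref{prop:convex} now gives $M\ge\frac12(v_p(f)+M)-C$, that is, $M\ge v_p(f)-2C$.
\end{proof}

We consider forms $f_m\in M_{k_m}(\Gamma_n)$ with $f_m|T(p)=\lambda_mf_m$, and a formal Fourier series $F$, such that
\begin{equation}\label{eq:hyp}
k_m\to\infty,\qquad k_m\to\kappa\ \text{ in }\widehat\Z,\qquad\lambda_m\to\lambda\ne0\ \text{ in }\C_p,\qquad f_m\to F .
\end{equation}
We put
\[
\varepsilon_m=\min\bigl\{v_p(f_m-F),\ v_p(\lambda_m-\lambda),\ v_p(k_m-\kappa_p),\ \sqrt{k_m}\bigr\},
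\]
so that $\varepsilon_m\to\infty$. Constants written $O(1)$ may depend on the sequence, but not on $m$.

\begin{Prop}\label{prop:limit}
Assume \eqref{eq:hyp}. For every $A\in\X$ and every Hodge--Tate form $\eta$, the limit $\widetilde f(A,\eta)=\lim_m f_m(A,\eta)$ exists, and
\begin{equation}\label{eq:rate}
v_p\bigl(f_m(A,\eta)-\widetilde f(A,\eta)\bigr)\ge\varepsilon_m-O(1).
\end{equation}
The constant may depend on $(A,\eta)$, but it can be chosen uniformly on each $\PP_\gamma$. Moreover, $\widetilde f(A,u\eta)=u^{-\kappa}\widetilde f(A,\eta)$ for $u\in\OO^\times$, and
\begin{equation}\label{eq:rec}
\lambda\widetilde f(A,\eta)=p^{-d}\sum_{H\in\TT(A)}\widetilde f(A/H,\eta_H).
\end{equation}
\end{Prop}

\begin{proof}
By (Q2) we may discard finitely many terms. So we assume $k_m\equiv\kappa\bmod w$ and $v_p(\lambda_m)=v_p(\lambda)$ for all $m$. By Theorem \ref{thm:bound}, $v_A(f_m)$ is bounded below uniformly in $A$ and $m$. By \eqref{eq:drop}, a non-transversal $H$ contributes to \eqref{eq:Tp} a term of valuation at least $k_me(H)-O(1)$, with $e(H)>0$. Therefore
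\begin{equation}\label{eq:approx}
\lambda f_m(A,\eta)\equiv p^{-d}\sum_{H\in\TT(A)}f_m(A/H,\eta_H)\bmod p^{\varepsilon_m-O(1)} .
\end{equation}
This is uniform on $\PP_\gamma$ by Lemma \ref{lem:isog} (4).

First we treat the set $\PP'$ of triples $(A,i,\eta)\in\PP_{1/2}$ with $A\in\X(r_0)$. Given $m$, let $m'$ be so large that $k_{m'}\ge k_m$ and $\varepsilon_{m'}\ge\varepsilon_m$. Put
\[
a=(k_{m'}-k_m)/w,\qquad D=f_{m'}-g_0^af_m\in M_{k_{m'}}(\Gamma_n).
\]
In this step the constants are also independent of $m'$ and of the triple. We have $v_p(a)\ge\varepsilon_m-O(1)$, hence $v_p(D)\ge\varepsilon_m-O(1)$. By \eqref{eq:power} and \eqref{eq:g0},
\begin{equation}\label{eq:D}
D(A,\eta)\equiv f_{m'}(A,\eta)-f_m(A,\eta)\bmod p^{\varepsilon_m-O(1)}\qquad\text{on }\PP'.
\end{equation}
By Lemma \ref{lem:isog}, $\PP'$ is stable under transversal quotients, and these satisfy $\rho(A/H)=\rho(A)/p\le r_0/2$. We subtract the congruences \eqref{eq:approx} for $m$ and $m'$, and use \eqref{eq:D} on both sides. This gives
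\[
v^{(r_0)}(D)\ge\min\{v^{(r_0/2)}(D),\ \varepsilon_m\}-O(1).
\]
Together with Proposition \ref{prop:convex}, it follows that
\[
v^{(r_0)}(D)\ge\min\{v_p(D),\ \varepsilon_m\}-O(1)\ge\varepsilon_m-O(1).
\]
By \eqref{eq:D}, the values $f_m(A,\eta)$ form a Cauchy sequence, and \eqref{eq:rate} holds uniformly on $\PP'$.

Next we replace $\eta_\xi$ by $u\eta_\xi$, which multiplies the value of $f_m$ by $u^{-k_m}$. The sequence $\omega(u)^{k_m}$ is eventually constant. So by \eqref{eq:power}, the limit exists and \eqref{eq:rate} holds for all Hodge--Tate forms over $\X(r_0)$, uniformly when $u\equiv1\bmod p^\gamma$.

Finally, let $A$ be arbitrary. We apply \eqref{eq:approx} $J$ times, with $J$ as in Lemma \ref{lem:chain} for $r=r_0$. This expresses $f_m(A,\eta)$ mod $p^{\varepsilon_m-O(1)}$ as $(\lambda p^d)^{-J}$ times a fixed finite sum of values at Hodge--Tate forms over $\X(r_0)$. Hence the limit exists and \eqref{eq:rate} holds. The uniformity follows because $\PP_\gamma$ is stable under transversal quotients. The two identities follow by passing to the limit.
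\end{proof}

\section{$p$-Adic limits as values of classical modular forms}

\subsection{The case of general eigenforms}

We now compute $\widetilde f$ when the series $F$ is classical.

\begin{Thm}\label{thm:general}
Assume \eqref{eq:hyp}. Suppose that $F\in M_k(\Gamma_0^{(n)}(p),\omega^\alpha)$ and that $\kappa$ has image $(k,k+\alpha)$ in $\bX$.
\begin{enumerate}[$(1)$]
\item We have $\widetilde f(A,\eta)=F(A,i,\eta)$ for all $(A,i,\eta)\in\PP_\gamma$ and all $\gamma$.
\item Let $A\in\X$ and let $\eta$ be a Hodge--Tate form. For each $H\in\TT(A)$ choose a frame $\xi$ of $A/H$, and put $i_H=i_\xi$ and $j_H=\eta_\xi/\eta_H\in\OO^\times$. Then
\[
\widetilde f(A,\eta)=\lambda^{-1}p^{-d}\sum_{H\in\TT(A)}\omega(j_H)^{\kappa-k}F(A/H,i_H,\eta_H).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
We have $u^\kappa=\omega(u)^{\kappa-k}u^k$ for $u\in\OO^\times$. So (2) follows from (1), \eqref{eq:rec} and Lemma \ref{lem:isog} (3). For the same reason, the validity of (1) at $(A,i,\eta)$ depends only on $(A,i)$.

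First let $A$ be totally degenerate. The coordinates of $\Gm^n$ extend to a frame $\xi$, and (1) holds at $(A,i_\xi,\eta_\xi)$ by (Q3), because $f_m\to F$. For $u\in GL_n(\Z_p)$ we have $i_{u\xi}=i_\xi\circ u^{-1}$ and $\eta_{u\xi}=(\det u)\eta_\xi$. Replacing $\xi$ by $u\xi$ thus multiplies both sides of (1) by $(\det u)^{-k}\omega(\det u)^{-\alpha}$. So (1) holds for all triples over $A$.

Next we show that (1) holds over $\X(r_1)$ for some $r_1>0$. Take a connected smooth toroidal compactification over $\OO$, with principal level $N\ge3$ prime to $p$. Its special fiber is irreducible \cite[Chapter IV]{FC}. Let $\mathcal S(r)$ be the quasi-compact open subset of its rigid fiber on which $\Hdg\le(p-1)r$. Then $\mathcal S(0)$ is connected. Let $\mathcal S$ be the connected component of $\mathcal S(r_0)$ containing it. By the maximum principle, $\Hdg$ has a positive lower bound on the finitely many other components. Hence $\mathcal S(r_1)\subset\mathcal S$ for some $0<r_1\le r_0$. The complement $\mathcal Y$ of the boundary in $\mathcal S$ is smooth and connected (see \cite[\S2]{Con}).

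We use the canonical subgroup in families \cite[Theorem 3.1.1 and \S4]{AIP}. Over a normal formal base on which $\Hdg\le1/4$, it is a finite flat subgroup $K$ of order $p^n$ of the $p$-torsion, with connected special fibers, and restriction of invariant differentials to $K$ is an isomorphism mod $p^{3/4}$. At a point $A$ of $\mathcal Y$, it follows that $\dlog x$ mod $p^{3/4}\Omega_A$ depends only on $x|_K$. Since $p^{3/4}\Omega_A\subset p^{1/2}\HT_A$, we get $K=K_A$.

Let $\mathcal Y_1\to\mathcal Y$ be the finite \'etale covering which classifies isomorphisms $i:\mu_p^n\to K$. The $n$ components of $i^{-1}$ extend to characters of $K$ over normal formal models. Locally on $\mathcal Y_1$ we lift their logarithmic differentials to integral invariant differentials and take the exterior product. This gives an analytic section $\eta$ of the Hodge line bundle with $(A,i,\eta)\in\PP_{1/2}$ at every point. By the uniform convergence in Proposition \ref{prop:limit},
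\[
\bigl(\widetilde f(A,\eta)-F(A,i,\eta)\bigr)\,\eta^{\otimes k}
\]
is analytic. It does not depend on the lifts, so it defines a global section on $\mathcal Y_1$. It vanishes above the totally degenerate points, and these contain a non-empty admissible open subset of $\mathcal Y$. Every connected component of $\mathcal Y_1$ surjects onto $\mathcal Y$, so the section is zero by the identity theorem. This proves (1) over $\X(r_1)$.

Finally, \eqref{eq:TU} gives $F|U(p)=\lambda F$. By \eqref{eq:Up} and Lemma \ref{lem:isog} (4), $F$ satisfies on $\PP_\gamma$ the same recursion \eqref{eq:rec} as $\widetilde f$. By Lemma \ref{lem:chain}, finitely many steps of this recursion lead into $\X(r_1)$. Hence (1) holds on all of $\PP_\gamma$.
\end{proof}

\subsection{The case of Siegel--Eisenstein series}

Let $0\le\alpha\le p-2$ and let $k$ be an integer with $k+\alpha$ even. If $\psi=\omega^\alpha$ is trivial or quadratic, we assume $k\ge(n+1)/2$ and let $F_{k,\alpha}$ be the series $E^{n,(0)}_{k,\psi}(Z,k/2)$ of \cite[\S2]{BGK}. Otherwise we assume $k>n+1$ and let $F_{k,\alpha}$ be Takemori's series \cite{Ta}. In both cases $F_{k,\alpha}\in M_k(\Gamma_0^{(n)}(p),\omega^\alpha)$. We consider sequences of even integers with
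\begin{equation}\label{eq:seq}
k_m\to\infty,\qquad k_m\to(k,k+\alpha)\ \text{ in }\bX .
\end{equation}

\begin{Thm}[{\cite[Theorems 4.1 and 4.3]{BGK}}]\label{thm:BGK}
Under \eqref{eq:seq} we have $E^n_{k_m}\to F_{k,\alpha}$ as Fourier series.
\end{Thm}

Our main result extends this to the whole moduli space.

\begin{Thm}\label{thm:main}
Let $k$ and $\alpha$ be as above, and assume \eqref{eq:seq}.
\begin{enumerate}[$(1)$]
\item For every $A\in\Xc$ and every frame $\xi$,
\[
\lim_{m\to\infty}E^n_{k_m}(A,\eta_\xi)=F_{k,\alpha}(A,i_\xi,\eta_\xi).
\]
The convergence is uniform on each $\Xc_\gamma$, in particular on the locus $\Hdg<(p-2)/(p-1)$.
\item Suppose that $k_m\to\kappa$ in $\widehat\Z$. Then for every $A\in\X$ and every Hodge--Tate form $\eta$,
\[
\lim_{m\to\infty}E^n_{k_m}(A,\eta)=p^{-d}\sum_{H\in\TT(A)}\omega(j_H)^{\kappa-k}F_{k,\alpha}(A/H,i_H,\eta_H).
\]
\end{enumerate}
In both cases the $m$-th term is congruent to the limit mod $p^{v_p(k_m-k)-O(1)}$.
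\end{Thm}

\begin{proof}
The eigenvalues satisfy $\lambda_m\equiv1\bmod p^{k_m-n}$. So (2) follows from Theorems \ref{thm:BGK} and \ref{thm:general}, with $\lambda=1$.

For the rate we use \eqref{eq:rate}. It suffices to check that $v_p(E^n_{k_m}-F_{k,\alpha})\ge v_p(k_m-k)-O(1)$, and this can be read off from the proof of \cite[Proposition 3.1]{BGK}. Up to a power of $2$ and factors congruent to $1$ mod $p^{k_m-n-1}$, each Fourier coefficient is written there as a product of three kinds of functions of $k_m$. These are integral polynomials in $\ell^{k_m-r-1}$, where $\ell\ne p$ is a prime and $r$ is the rank of the index; integral power series in $(1+p)^{k_m}-1$; and a bounded number of members of a fixed finite set of functions analytic at $k$. Such products are Lipschitz near $k$, with a common constant.

Every subsequence of $\{k_m\}$ has a further subsequence converging in $\widehat\Z$. Along it, (1) holds with the stated uniformity and rate, by Theorem \ref{thm:general} (1) and Proposition \ref{prop:limit}. The limit does not depend on the subsequence, so (1) and its rate hold for the whole sequence.
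\end{proof}

\begin{Rem}\label{rem:comp}
We compare Theorem \ref{thm:main} with earlier work. Its restriction to the ordinary locus $\X(0)$ is a reformulation of Theorem \ref{thm:BGK}, which we have used as an input. We do not enlarge the range of weights in which the Fourier expansions converge, and we do not treat $p=2$. On the other hand, Theorem \ref{thm:general} applies whenever a classical limit is known. So the two limit formulas also hold for the limits found by B\"ocherer--Kikuta, where the character is trivial or quadratic, $p>2k+1$, and either $p$ is regular \cite{BK1} or $n\le2k+1$ \cite{BK2}. Overconvergence in the Eisenstein family, which concerns a neighborhood of the ordinary locus, is discussed by Kawamura \cite[\S5]{Kaw}.

In degree $1$, divisibilities and congruences at supersingular curves go back to Katz \cite{Ka1,Ka2}; see also Bannai--Kobayashi \cite{BaKo}. Graham, van Hoften and Howe \cite{GHH} extended Katz's Eisenstein measure to the whole $p$-adic modular curve by means of the Hodge--Tate map. These works are the closest to ours, and we claim novelty only for $n\ge2$. They rest on the fact that the Weierstrass $\wp$-function is a generating function for the Eisenstein series of all weights. Our argument uses only the eigenvalue of $T(p)$.

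Propagating information by a Hecke relation is an idea of Buzzard \cite{Bu} and Kassaei \cite{Kas}. Comparing weights through powers of a form congruent to $1$ is due to Serre \cite{Se} and Coleman \cite{Col}.
\end{Rem}

\subsection{The case of trivial character}

We now take $\alpha=0$ and $k>n+1$ even. We evaluate the limit when all $H$ are transversal, and we show that neither the normalization nor the locus $\Xc$ in Theorem \ref{thm:main} can be improved. Put
\[
c_n(s)=\frac{1-p^{s-n-1}}{1-p^{s-1}}\prod_{j=1}^{[n/2]}\frac{1-p^{2s-2n-2+2j}}{1-p^{2s-1-2j}} .
\]

\begin{Thm}\label{thm:sharp}
Let $A\in\X$ and let $\eta$ be a Hodge--Tate form. All sequences $\{k_m\}$ below consist of even integers tending to infinity.
\begin{enumerate}[$(1)$]
\item Suppose that every Lagrangian subgroup of $A[p]$ is transversal. If $k>n+1$ is even and $k_m\to k$ in $\widehat\Z$, then
\[
\lim_{m\to\infty}E^n_{k_m}(A,\eta)=c_n(k)\,E^n_k(A,\eta).
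\]
\item For any $A$ there are infinitely many even $k>n+1$ such that $\lim_mE^n_{k_m}(A,\eta)\ne0$ when $k_m\to k$ in $\widehat\Z$. For these sequences
\[
v_p\bigl(E^n_{k_m}(A,\eta_0)\bigr)=k_m\rho(A)+O(1).
\]
Thus the coefficient $\rho(A)$ in Theorem \ref{thm:bound} is optimal at every point.
\item If $A\notin\Xc$, there are an even $k>n+1$ and a sequence $k_m\to(k,k)$ in $\bX$ for which $E^n_{k_m}(A,\eta)$ does not converge.
\end{enumerate}
\end{Thm}

For the proof we study the partial sums
\[
\Sigma_k(S)=p^{-d}\sum_{H\in S}F_{k,0}(A/H,A[p]/H,\eta_H),
\]
where $S$ is a set of Lagrangian subgroups of $A[p]$.

\begin{Prop}\label{prop:sums}
If $S$ is the set of all Lagrangian subgroups, then $\Sigma_k(S)=c_n(k)E^n_k(A,\eta)$. If $S$ is any non-empty set, then $\Sigma_k(S)\ne0$ for infinitely many even $k$.
\end{Prop}

\begin{proof}
We regard $A$ as a complex variety. For a primitive Lagrangian sublattice $L\subset H_1(A,\Z)$, put $\overline L=p^{-1}L/L\subset A[p]$ and $\eta(L)=\pm(2\pi\sqrt{-1})^{-n}\int_L\eta$. At a point $Z$ of the Siegel half space, with the standard $\eta$, these periods are the numbers $\pm\det(CZ+D)$. Put $\phi_{k,s}(z)=z^{-k}|z|^{k-s}$. For a Lagrangian subgroup $K$, $0\le\nu\le n$ and ${\rm Re}\,s>n+1$, let
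\[
G_\nu(A,K,\eta;s)=\sum_{\dim(\overline L\cap K)=n-\nu}\phi_{k,s}(\eta(L)),\qquad G=\sum_\nu G_\nu .
\]
Apart from the factor $(\det{\rm Im}\,Z)^{(s-k)/2}$, these are the Eisenstein series attached to the cusps of $\Gamma_0^{(n)}(p)$, and $G$ is the series of level $1$. Our $s$ is the $2s$ of \cite{BGK}.

The lattice $\pi_HL$ has index $p^{\dim(\overline L\cap H)}$ in its saturation $L'$. Moreover $\dim(\overline{L'}\cap A[p]/H)=n-\dim(\overline L\cap H)$. Hence
\begin{equation}\label{eq:Gnu}
G_\nu(A/H,A[p]/H,\eta_H;s)=p^{\nu s}\sum_{\dim(\overline L\cap H)=\nu}\phi_{k,s}(\eta(L)).
\end{equation}
It follows that the operator \eqref{eq:Up} acts on the $G_\nu$ by a triangular matrix over $\Q[p^s]$, independent of $k$, with diagonal entries $p^{\nu s-\nu(\nu+1)/2}$. So it has a unique fixed vector $G^{(0)}=\sum_\nu b_\nu(p^s)G_\nu$ with $b_0=1$, and the $b_\nu$ are rational functions independent of $k$. This vector corresponds to the series $E^{n,(0)}$ of \cite{BGK}, and its value at $s=k$ is $F_{k,0}$.

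Put $s'=n+1-s$. We use the functional equations of level $1$ (see \cite{Miz}) and of level $p$ (Gunji \cite{Gu}, as stated in \cite[\S2.1]{BGK}). In our notation they read
\[
G(s)=\Phi(s)G(s'),\qquad G^{(0)}(s)=c_n(s)\Phi(s)G_n(s').
\]
Here $c_n(s)$ is the factor $\gamma_n(s'/2,{\boldsymbol 1}_p)$ of \cite{BGK}. The factor $\Phi(s)$ is the same in both equations. It is $\|\eta\|^{s'-s}$ times a non-zero meromorphic function of $s$ depending only on $n$ and $k$, where $\|\eta\|^2$ is the constant multiple of $\int_A|\eta\wedge\overline\eta|$ which equals $\det{\rm Im}\,Z$ for the standard form. We have $\|\eta_H\|^2=p^{-n}\|\eta\|^2$ and $n(s+s')/2=d$. So \eqref{eq:Gnu} for $\nu=n$ gives the identity of meromorphic functions
\begin{equation}\label{eq:FE}
p^{-d}\sum_{H\in S}G^{(0)}(A/H,A[p]/H,\eta_H;s)=c_n(s)\Phi(s)\sum_{\overline L\in S}\phi_{k,s'}(\eta(L)).
\end{equation}
If $S$ contains all $H$, the right hand side is $c_n(s)G(s)$. Putting $s=k$ gives the first assertion.

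For the second we use an elementary fact. Let $z$ run over a subset of $\C^\times/\{\pm1\}$ having finitely many elements in each disc. If $\sum_zb(z)z^{-k}$ converges absolutely and vanishes for all large even $k$, then $b=0$. Indeed, otherwise the non-zero terms with smallest $|z|$ would give a non-trivial finite sum $\sum b(z)(|z|/z)^k$ tending to $0$, which Vandermonde's determinant excludes.

Suppose that $\Sigma_k(S)=0$ for all large even $k$. We multiply the left hand side of \eqref{eq:FE} by a common denominator of the $b_\nu(p^s)$. By \eqref{eq:Gnu} and $p^s\phi_{k,s}(z)=\phi_{k,s}(z/p)$, the result has the form $\sum_zb(z)\phi_{k,s}(z)$, with $b$ independent of $k$ and $s$. Here $z$ runs over the numbers $p^{-j}\eta(L)$, with $j$ in a finite range. Taking $s=k$ we get $b=0$. So both sides of \eqref{eq:FE} vanish for all $s$, and therefore the last sum in \eqref{eq:FE} vanishes identically. Taking $s'=k$ we obtain $\sum_{\overline L\in S}\eta(L)^{-k}=0$ for all large even $k$. This series has positive coefficients, and it is not empty, because every Lagrangian subgroup is of the form $\overline L$. This contradicts the fact above.
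\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $\kappa=k$ the limit in Theorem \ref{thm:main} (2) is $\Sigma_k(\TT(A))$. So (1) and (2) follow from Proposition \ref{prop:sums}.

For (3), put $\zeta_H=\omega(j_H)^{p-1}$ for $H\in\TT(A)$. We first show that $A\in\Xc$ if all $\zeta_H$ equal $1$. In that case, for any basis $x_1,\dots,x_n$ of any Lagrangian subspace of $\Xi_A/p$, the residue of $(\dlog x_1\wedge\dots\wedge\dlog x_n)/\eta$ lies in $\F_p$; it is zero if the subspace comes from a non-transversal $H$. Choose a symplectic basis $x_1,\dots,x_n,y_1,\dots,y_n$ in which the $x_j$ span $H^\perp$ for some $H\in\TT(A)$. Then $W_A$ is spanned by vectors $y_i-\sum_jz_{ij}x_j$, with a symmetric matrix $z$ over $\overline\F_p$. The Lagrangian spanned by $y_1,x_2,\dots,x_n$ shows that $z_{11}\in\F_p$. Changing the basis by $GL_n(\F_p)$, we get $u\,z\,{}^tu\in\F_p$ for all row vectors $u\in\F_p^n$. As $p$ is odd, $z$ has entries in $\F_p$, and so $A\in\Xc$.

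Now let $A\notin\Xc$, and put $S_\zeta=\{H\in\TT(A)\mid\zeta_H=\zeta\}$. Then $S_\zeta\ne\emptyset$ for some $\zeta\ne1$. We choose an even $k>n+1$ with $\Sigma_k(S_\zeta)\ne0$ for this $\zeta$. For $t\in\Z$, let $\kappa(t)\in\widehat\Z$ have component $k$ at $p$ and $k+t(p-1)$ at all other primes. Its image in $\bX$ is $(k,k)$, and the corresponding limit in Theorem \ref{thm:main} (2) is
\[
\sum_\zeta\zeta^t\,\Sigma_k(S_\zeta).
\]
By the linear independence of characters, this is not constant in $t$. Interlacing two sequences of weights with different limits proves (3).
\end{proof}

\begin{Rem}
The hypothesis of Theorem \ref{thm:sharp} (1) holds at suitable CM points. Let $A$ have complex multiplication by an order, maximal at $p$, in a CM field of degree $2n$ in which $p$ is inert. Suppose that the CM type is $\{\tau,\tau\sigma,\dots,\tau\sigma^{n-1}\}$, where $\tau$ is an embedding of the completion at $p$ into $\C_p$ and $\sigma$ is its Frobenius. Then $\Xi_A/p\cong\F_{p^{2n}}$, and in a suitable basis $\dlog$ mod $\mathfrak m\HT_A$ is $x\mapsto(x,x^p,\dots,x^{p^{n-1}})$. The Moore determinant $\det(x_i^{p^{j-1}})$ is non-zero for $\F_p$-independent $x_1,\dots,x_n$, so every $H$ is transversal. For $n=1$ this is the setting of \cite{Ka1}, and $c_1(k)=(1-p^{k-2})/(1-p^{k-1})$.
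\end{Rem}

\end{document}
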